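\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{theorem,cite}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\prf}{\textsl{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}

\begin{document}

\begin{center}
{\LARGE\sffamily A telescoping proof of the Baxterisation\\[1ex] of the braid-like algebra $\cS_n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
We give a short proof of the two-parameter Baxterisation theorem of Crampe, Frappat, Ragoucy and Vanicat.
Both sides of the braided Yang--Baxter equation are applied to one invertible element, and the results agree after a single cancellation.
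The same computation shows that the equation at one triple of distinct spectral parameters already implies the cubic relation of the algebra.
\end{abstract}

\section*{Introduction}

Baxterisation, in the sense of Jones \cite{Jones}, turns the constant relations of an algebra into a solution of the Yang--Baxter equation (YBE) with spectral parameters.
Crampe, Frappat, Ragoucy and Vanicat \cite{CFRV} found an instance in which the two parameters of the $R$-matrix enter independently.
Their main theorem states that $(1-y\sigma_i)(1-x\sigma_i)^{-1}$ solves the braided YBE when the $\sigma_i$ obey the relations of a braid-like algebra $\cS_n$.
Related formulae, based on other algebras, were obtained later in \cite{Van,CRV}.

The simplest proof of this theorem known to us is the original one.
It transforms the YBE into a cubic identity for an auxiliary polynomial $A(x)$, and deduces that identity from the commutativity of the values of $A$.

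Here, we prove the full theorem (see theorem \ref{th:main}) without transforming the YBE.
Two neighbouring $R$-matrices act on the elements $1-x\sigma_i$ by changing the value of $x$, up to a factor on the right, and these factors telescope.
The argument also gives a sharper converse than the one in \cite{CFRV} (see proposition \ref{pro:one}).

Let us say plainly that the gain is modest.
The original proof takes about ten lines, and we keep its polynomial $A(x)$ and the commutativity of its values.
What we remove is the reduction to the cubic identity, together with all reordering of products involving three spectral parameters.
The two arguments are compared in section \ref{sec:link}.

\section{The braid-like algebra and its Baxterisation}

\subsection{Definition and conventions}

We first recall the algebra of \cite{CFRV}.
\begin{defi}\label{def:Sn}
Let $n\geq1$. We denote by $\cS_n$ the quotient of the free unital algebra $\CC\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ by
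\begin{align}
&[\sigma_{i+1}\sigma_i\,,\,\sigma_i+\sigma_{i+1}]=0 &&(1\leq i\leq n-2)\;,\label{eq:cubic}\\
&[\sigma_i\,,\,\sigma_j]=0 &&(|i-j|>1)\;.\label{eq:far}
\end{align}
\end{defi}
For elements $\sigma_i$ of any unital associative algebra over $\CC$, we set
\begin{equation}\label{eq:R}
\Sigma_i(x)=1-x\sigma_i\;,\qquad \check R_i(x,y)=\Sigma_i(y)\,\Sigma_i(x)^{-1}=\Sigma_i(x)^{-1}\,\Sigma_i(y)\;.
\end{equation}
The spectral parameters may be central formal variables, with $\Sigma_i(x)^{-1}=\sum_{k\geq0}x^k\sigma_i^k$.
They may also be complex numbers for which the $R$-matrices under consideration are defined.
The proof of the theorem is the same in both cases, and the $\sigma_i$ need not be invertible.

\subsection{Baxterisation}

We can now state and prove theorem 1.5 of \cite{CFRV}.
\begin{thm}\label{th:main}
Assume \eqref{eq:cubic} and \eqref{eq:far}. Then the elements \eqref{eq:R} solve the braided Yang--Baxter equation
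\begin{equation}\label{eq:ybe}
\check R_i(x,y)\,\check R_{i+1}(x,z)\,\check R_i(y,z)=\check R_{i+1}(y,z)\,\check R_i(x,z)\,\check R_{i+1}(x,y)\;.
\end{equation}
They are also
\begin{align}
&\text{-- unitary:} &&\check R_i(x,y)\,\check R_i(y,x)=1\;,\\
&\text{-- regular:} &&\check R_i(x,x)=1\;,\\
&\text{-- local:} &&[\check R_i(x,y)\,,\,\check R_j(z,w)]=0\quad\text{when } |i-j|>1\;.
\end{align}
\end{thm}
\prf
Unitarity and regularity are read off \eqref{eq:R}, and locality follows from \eqref{eq:far}.

Fix $i$ and put $v_x=\Sigma_i(x)$ and $A_x=\Sigma_{i+1}(x)\,v_x=1-x(\sigma_i+\sigma_{i+1})+x^2\sigma_{i+1}\sigma_i$. Then
\begin{equation}\label{eq:rules}
\check R_i(x,y)\,v_x=v_y\;,\qquad
\check R_{i+1}(x,y)\,v_y=v_x\,A_x^{-1}A_y=v_x\,A_yA_x^{-1}\;.
\end{equation}
The first two equalities hold by definition, since $v_xA_x^{-1}=\Sigma_{i+1}(x)^{-1}$, and the last one holds by \eqref{eq:cubic}.
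Let each side of \eqref{eq:ybe} act on $v_y$ by left multiplication, one factor at a time:
\begin{align*}
&v_y\xrightarrow{\check R_i(y,z)} v_z
\xrightarrow{\check R_{i+1}(x,z)} v_x\,A_zA_x^{-1}
\xrightarrow{\check R_i(x,y)} v_y\,A_zA_x^{-1}\;,\\
&v_y\xrightarrow{\check R_{i+1}(x,y)} v_x\,A_yA_x^{-1}
\xrightarrow{\check R_i(x,z)} v_z\,A_yA_x^{-1}
\xrightarrow{\check R_{i+1}(y,z)} v_y\,A_zA_y^{-1}A_yA_x^{-1}\;.
\end{align*}
The results are equal and $v_y$ is invertible, so \eqref{eq:ybe} holds.
\finprf

Remark that we inverted only $\Sigma_i$ and $\Sigma_{i+1}$ at $x$ and $y$.
These four inverses already occur in \eqref{eq:ybe}, so no value of the parameters is lost.

Proposition 1.6 of \cite{CFRV} recovers \eqref{eq:cubic} from the YBE, taken as an identity in the spectral parameters.
The next proposition shows that one numerical instance is enough.
\begin{prop}\label{pro:one}
Let $\sigma_i,\sigma_{i+1}$ be arbitrary elements of a unital associative algebra over $\CC$.
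Let $x,y,z\in\CC$ be pairwise distinct, with $\Sigma_i$ and $\Sigma_{i+1}$ invertible at $x$ and at $y$.
If \eqref{eq:ybe} holds for this triple, then $[\sigma_{i+1}\sigma_i\,,\,\sigma_i+\sigma_{i+1}]=0$.
\end{prop}
\prf
Write $s=\sigma_i+\sigma_{i+1}$ and $p=\sigma_{i+1}\sigma_i$.
The first two equalities of \eqref{eq:rules} require no relation.
Acting on $v_y$ with these alone, we obtain from \eqref{eq:ybe}
\begin{equation}\label{eq:free}
A_x^{-1}A_z=A_y^{-1}A_z\;A_x^{-1}A_y\;.
\end{equation}
Multiplying on the left by $A_x^{-1}A_y$, we see that $A_x^{-1}A_y$ commutes with $A_x^{-1}A_z$.
The Vandermonde determinant of $x,y,z$ is non-zero, so $1$, $s$ and $p$ are linear combinations of $A_x$, $A_y$ and $A_z$.
Hence $A_x^{-1}$, $A_x^{-1}s$ and $A_x^{-1}p$ lie in the span of $1$, $A_x^{-1}A_y$ and $A_x^{-1}A_z$, and they commute pairwise.
It follows that $s=A_x(A_x^{-1}s)$ commutes with $p=A_x(A_x^{-1}p)$.
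\finprf

The parameters must be distinct: when two of them coincide, \eqref{eq:ybe} follows from regularity and unitarity, whatever $\sigma_i$ and $\sigma_{i+1}$ are.

As an application, take $S\in End(\CC^m)^{\otimes2}$ and set $\sigma_1=S\otimes\II$ and $\sigma_2=\II\otimes S$.
By the proposition and the theorem, if $(1-yS)(1-xS)^{-1}$ satisfies the braided YBE at one triple of distinct numbers, then it satisfies it wherever the equation is defined.

\subsection{Link with earlier arguments \label{sec:link}}

In \cite{CFRV}, equation \eqref{eq:ybe} is multiplied by $\Sigma_{i+1}(y)$ on the left and by $\Sigma_i(y)$ on the right.
The factors on each side are then reordered and regrouped to give
\begin{equation}\label{eq:old}
A_yA_x^{-1}A_z=A_zA_x^{-1}A_y\;,
\end{equation}
and this identity is shown to be equivalent to $[A_x,A_y]=0$.
In the proof of theorem \ref{th:main}, the algebra enters only through the two-parameter rule \eqref{eq:rules}, which concerns one $R$-matrix at a time.
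The three-parameter equation then comes down to $A_y^{-1}A_y=1$, and \eqref{eq:old} is not needed.
The ingredient shared by the two proofs, the commutativity of the $A_x$, is itself the case $x=0$ of the YBE, as \eqref{eq:free} shows.

This commutativity is older than $\cS_n$.
Relation \eqref{eq:cubic} is the four-term relation of Fomin and Greene \cite{FG}, and $A_{-x}$ is the generating function of their noncommutative elementary symmetric functions in two letters; see also \cite[section 2]{BF}.
For exponential solutions, Fomin and Kirillov \cite[section 2]{FK} had already proved a YBE by reducing it to a commutative subalgebra with two generators.

The idea of testing the YBE on one invertible element is borrowed from the theory of factorising Drinfeld twists \cite{Dri,MS}.
An interpretation of \eqref{eq:R} as a twist is mentioned in \cite{CFRV}, but it is not used in the proof given there.
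In that language, the rules \eqref{eq:rules} provide the three-site twist $F(x,y)=v_xA_y$, since they give
\begin{equation}
\check R_i(x,y)\,F(x,z)=F(y,z)\;,\qquad \check R_{i+1}(x,y)\,F(y,x)=F(x,y)\;.
\end{equation}

\section{Conclusion}

The Baxterisation of $\cS_n$, and its converse at a single triple, both follow from the action \eqref{eq:rules} of the $R$-matrices on the elements $1-x\sigma_i$.
The argument relies on the factorised form $\check R_i(x,y)=v_yv_x^{-1}$.
The $R$-matrices of \cite{CRV} are not given in this form, and the verification of the YBE there is considerably longer.
It would be interesting to know whether they admit rules similar to \eqref{eq:rules}.

\end{document}
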